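\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\begin{document}

\title[Permutations without nearly perfect weak twins]{Permutations without nearly perfect weak twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint subsequences of a permutation are weak twins if they have the same pattern of ascents and descents. Dudek, Grytczuk, and Ruci\'nski proved that the length $\wt(n)$ of weak twins guaranteed in every permutation of $n$ letters lies between $n/12$ and $n/2-\Omega(n^{1/3})$, and conjectured that $\wt(n)=n/2-o(n)$. We disprove this conjecture and improve both bounds, showing that $\lfloor n/4\rfloor\le \wt(n)\le 0.499\,n$ for all large $n$. More generally, for each $r\ge2$, one can always cover about a fifth of a permutation by $r$ disjoint subsequences with a common pattern, but in some permutations every such family misses a positive proportion of the entries. The upper bounds come from permutations made of increasing layers with independent geometric lengths, for which a weighted count of all possible twins is bounded by a product over the layers. The lower bounds come from a single left-to-right scan.
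\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak twins}

The \emph{shape} of a sequence $(x_1,\dots,x_m)$ of distinct numbers is the word of length $m-1$ whose $t$th letter is $\up$ if $x_t<x_{t+1}$ and $\dn$ otherwise. Two disjoint subsequences of a permutation are \emph{weak twins} if they have the same length and the same shape. For example, in
\[
\mathbf{2}\ \ 6\ \ \mathbf{5}\ \ 8\ \ \mathbf{1}\ \ 3\ \ \mathbf{7}\ \ 4
\]
the subsequences $(2,5,1,7)$ and $(6,8,3,4)$ both have shape $\up\dn\up$. They are weak twins of length four, and together they use every entry.

Let $\wt(n)$ be the largest $m$ such that every permutation of $n$ letters contains weak twins of length $m$. Clearly $\wt(n)\le n/2$. Dudek, Grytczuk, and Ruci\'nski \cite{DGR-weak} introduced this function and showed that, for large $n$,
\begin{equation}\label{eq:known}
\frac n{12}\le \wt(n)\le \frac n2-\Omega(n^{1/3}).
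\end{equation}
They conjectured that $\wt(n)=n/2-o(n)$. In other words, after discarding a vanishing proportion of its entries, every permutation should split into two subsequences of the same shape.

\subsection{Overview of main results}

We show that the conjecture is false, and that
\[
\frac14\le\liminf_{n\to\infty}\frac{\wt(n)}n\le\limsup_{n\to\infty}\frac{\wt(n)}n\le\frac{399}{800}<\frac12 .
\]
The two bounds have independent proofs, and both extend to any number of subsequences.

\begin{itemize}
\item For the upper bound we concatenate increasing runs, each lying entirely below the one before it. The run lengths are independent geometric random variables with mean $25$. With high probability, every pair of weak twins misses more than one entry for every sixteen runs.
\item For the lower bound we scan the permutation from left to right, always allowing ourselves to revise the last entry of each twin. Any four further entries suffice to lengthen both twins by one.
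\end{itemize}

These results concern the worst case. We do not settle whether a \emph{uniformly random} permutation has weak twins of length $n/2-o(n)$, which is a weaker statement also raised in \cite{DGR-weak}.

\subsection{Background and related works}

Twins were first studied for words, where they are disjoint identical subwords. Axenovich, Person, and Puzynina \cite{APP} proved, by means of a regularity lemma, that every binary word of length $n$ has twins of length $n/2-o(n)$. They also showed by a first moment calculation that this fails over larger alphabets. Bukh and Zhou \cite{BZ} refined that calculation and showed that it already fails for four letters.

For permutations, the direct analogue asks for disjoint order-isomorphic subsequences. Such twins are much shorter. Gawron \cite{Gawron} showed that their guaranteed length is $O(n^{2/3})$, and Bukh and Rudenko \cite{BR} showed that it is $\Omega(n^{3/5})$. Several variants are discussed in \cite{DGR-var}.

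Weak twins retain only one bit for each pair of consecutive entries, so it is natural to expect them to behave like twins in binary words. The difference is that the shape of a subsequence need not be a subword of the shape of the whole permutation. When a long increasing run is shared between two twins, the number of entries that each receives is recorded in its shape. Run lengths can therefore play the part of a large alphabet.

The work closest to ours is \cite{DGR-weak}. The upper bound in \eqref{eq:known} is also obtained from a permutation made of monotone segments. Those segments are long, and a construction with few segments cannot be expected to force a linear loss, because each segment can be divided almost evenly. We use linearly many runs, with random lengths of bounded mean. Our estimate is a first moment argument in the spirit of \cite{APP,BZ}. The new ingredient is the choice of the geometric distribution, under which the sum over all ways of dividing the runs between the twins can be evaluated explicitly.

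\subsection{Organization}

Section \ref{sec:results} contains the precise statements. Section \ref{sec:lemmas} states two combinatorial lemmas, one for each direction. The probabilistic estimate is proved in Section \ref{sec:moment}, and the extremal bounds are deduced in Section \ref{sec:extremal}. The two lemmas are proved in Section \ref{sec:comb}, and Section \ref{sec:open} lists some remaining questions.

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A permutation $\pi$ is written as a sequence, and $|\pi|$ is its length. The indicator of an event $A$ is $\mathbf 1(A)$. Events $A_n$ hold \emph{with high probability} if $\P(A_n)\to1$. Constants implicit in $O(\cdot)$ may depend on the number $r$ of subsequences, but not on $n$.

\section{Statement of results}\label{sec:results}

\subsection{The extremal problem}

Fix an integer $r\ge2$. We call $r$ pairwise disjoint subsequences of a permutation $\pi$ \emph{weak $r$-tuplets of length $m$} if each has $m$ entries and all have the same shape. We allow $m=0$. Let $\wt_r(\pi)$ be the largest such $m$, and let $\wt_r(n)$ be the minimum of $\wt_r(\pi)$ over all permutations of $[n]$. Thus $\wt(n)=\wt_2(n)$.

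\begin{theorem}[Weak twins]\label{thm:twins}
We have
\[
\left\lfloor\frac n4\right\rfloor\le \wt(n)\le \frac{399}{800}\,n+O(n^{2/3}).
\]
In particular, $\wt(n)\le0.499\,n$ for all sufficiently large $n$.
\end{theorem}

Allowing more subsequences does not restore an almost complete covering.

\begin{theorem}[Weak tuplets]\label{thm:tuplets}
For every $r\ge2$,
\[
\left\lfloor\frac n{5r-4}\right\rfloor\le \wt_r(n)\le\left(1-\frac1{16\,r\,(4r)^r}\right)\frac nr+O(n^{2/3}).
\]
\end{theorem}

\subsection{The random layered model}

Given $\ell=(\ell_1,\dots,\ell_N)\in\N^N$, let $\pi(\ell)$ be the following permutation of $[\ell_1+\dots+\ell_N]$. Its positions are divided into consecutive blocks of sizes $\ell_1,\dots,\ell_N$, which we call \emph{layers}. The entries increase within each layer, and every entry of a layer exceeds every entry of all later layers. For instance,
\[
\pi(3,1,4,2)=8\ \,9\ \,10\ \big|\ 7\ \big|\ 3\ \,4\ \,5\ \,6\ \big|\ 1\ \,2 .
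\]
The \emph{defect}
\[
\Delta_r(\ell):=|\pi(\ell)|-r\,\wt_r(\pi(\ell))
\]
is the least number of entries that weak $r$-tuplets in $\pi(\ell)$ can miss. Giving each subsequence $\lfloor \ell_i/r\rfloor$ entries of the $i$th layer shows that $\Delta_r(\ell)\le (r-1)N$.

Fix $p\in(0,1)$ and put $q=1-p$. In the \emph{random layered model} we take $L=(L_1,\dots,L_N)$ with independent coordinates such that
\[
\P(L_i=j)=pq^{j-1}\qquad(j\in\N).
\]
The upper bounds in Theorems \ref{thm:twins} and \ref{thm:tuplets} follow from the next estimate.

\begin{theorem}[The defect in the random layered model]\label{thm:moment}
Let $r\ge2$, $N\ge1$, and $z\in(0,1]$. Then
\[
\E\big[z^{\Delta_r(L)}\big]\le g_r(p,z)^N,
\]
where
\begin{equation}\label{eq:g}
g_r(p,z):=\frac pq\cdot\frac{(1+s)^r-1+qz}{1-qz},\qquad s:=\frac q{(1-q^r)^{1/r}} .
\end{equation}
\end{theorem}

As $p$ and $z$ tend to zero, $g_r(p,z)$ tends to $1/r$, which is less than one. So for every sufficiently small $p$, the defect is of order $N$ with high probability. Dividing each layer evenly is then optimal up to a constant factor.

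\section{Key combinatorial lemmas}\label{sec:lemmas}

\subsection{Templates for tuplets in layered permutations}

Weak tuplets in $\pi(\ell)$ can be described by their common list of run lengths, the layers in which those runs are placed, and the number of unused entries in each layer.

\begin{definition}\label{def:template}
A \emph{template} $\tau$ for $r$ subsequences and $N$ layers consists of an integer $k\ge0$ together with
\begin{enumerate}
\item[(i)] subsets $I_1,\dots,I_r$ of $[N]$, each of size $k$;
\item[(ii)] positive integers $a_1,\dots,a_k$;
\item[(iii)] nonnegative integers $d_1,\dots,d_N$, with $d_i\ge1$ whenever $i\notin I_1\cup\dots\cup I_r$.
\end{enumerate}
Its \emph{defect} is $d(\tau):=d_1+\dots+d_N$. Its \emph{layer sequence} $\ell(\tau)\in\N^N$ is given by
\begin{equation}\label{eq:layers}
\ell_i(\tau):=d_i+\sum_{j\,:\,i\in I_j}a_{|I_j\cap[i]|}\qquad(i\in[N]).
\end{equation}
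\end{definition}

For each $j$, the index $|I_j\cap[i]|$ runs through $[k]$ as $i$ runs through $I_j$. Summing \eqref{eq:layers} over $i$ therefore gives
\begin{equation}\label{eq:total}
\sum_{i=1}^N\ell_i(\tau)=d(\tau)+r(a_1+\dots+a_k).
\end{equation}

\begin{lemma}\label{lem:template}
For every $\ell\in\N^N$ there is a template $\tau$ with $\ell(\tau)=\ell$ and $d(\tau)=\Delta_r(\ell)$.
\end{lemma}

\begin{example}
In $\pi(3,1,4,2)$, the subsequences $(8,9,3,4)$ and $(5,6,1,2)$ are weak twins of shape $\up\dn\up$. They correspond to the template with $k=2$, $I_1=\{1,3\}$, $I_2=\{3,4\}$, $(a_1,a_2)=(2,2)$, and $(d_1,d_2,d_3,d_4)=(1,1,0,0)$.
\end{example}

\subsection{Separated tuplets}

For the lower bounds we work with a stronger property than equality of shapes.

\begin{definition}
Consider $r$ pairwise disjoint subsequences of a permutation, each of length $m\ge1$. For $t\in[m]$, let $G_t$ be the set of their $t$th entries. We call the subsequences \emph{separated $r$-tuplets} if, for every $t<m$,
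\[
\max G_t<\min G_{t+1}\qquad\text{or}\qquad \max G_{t+1}<\min G_t .
\]
\end{definition}

In the first case the $t$th letter of every shape is $\up$, and in the second it is $\dn$. Hence separated tuplets are weak tuplets. Put $b_2:=4$ and $b_r:=5r-4$ for $r\ge3$.

\begin{lemma}\label{lem:extend}
Let $\pi$ be a permutation and let $i+b_r\le|\pi|$. If the first $i$ entries of $\pi$ contain separated $r$-tuplets of length $m\ge1$, then its first $i+b_r$ entries contain separated $r$-tuplets of length $m+1$.
\end{lemma}

Both lemmas are proved in Section \ref{sec:comb}.

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

Under the geometric distribution, the probability of a layer sequence depends only on its sum. By \eqref{eq:total}, that sum does not depend on where the runs of a template are placed. This is what makes the calculation below factorize.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:moment}}]
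By Lemma \ref{lem:template},
\[
z^{\Delta_r(L)}\le\sum_\tau z^{d(\tau)}\,\mathbf 1\big(L=\ell(\tau)\big),
\]
where the sum runs over all templates for $r$ subsequences and $N$ layers. By independence and \eqref{eq:total},
\[
\P\big(L=\ell(\tau)\big)=\prod_{i=1}^Npq^{\ell_i(\tau)-1}=\left(\frac pq\right)^Nq^{\,d(\tau)+r(a_1+\dots+a_k)} .
\]
All terms are nonnegative, so we may take expectations term by term and sum in any order. We obtain
\begin{equation}\label{eq:sum}
\E\big[z^{\Delta_r(L)}\big]\le\left(\frac pq\right)^N\sum_\tau\ \prod_{i=1}^N(qz)^{d_i}\prod_{t=1}^kq^{ra_t}.
\end{equation}

Fix $k$ and the sets $I_1,\dots,I_r$. For $i\in[N]$, let
\[
R_i:=\{j\in[r]: i\in I_j\},
\]
so that $|R_1|+\dots+|R_N|=rk$. The sum over the run lengths is
\[
\sum_{a_1,\dots,a_k\ge1}\ \prod_{t=1}^kq^{ra_t}=\left(\frac{q^r}{1-q^r}\right)^k=s^{rk}=\prod_{i=1}^Ns^{|R_i|}.
\]
The sum of $(qz)^{d_i}$ over the permitted values of $d_i$ is $1/(1-qz)$ if $R_i\ne\emptyset$, and $qz/(1-qz)$ if $R_i=\emptyset$. Hence the templates with the given sets $I_1,\dots,I_r$ contribute exactly $\prod_{i=1}^Nw(R_i)$ to the sum in \eqref{eq:sum}, where
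\[
w(\emptyset):=\frac{qz}{1-qz},\qquad w(R):=\frac{s^{|R|}}{1-qz}\quad\text{for }\emptyset\ne R\subseteq[r].
\]

The sequence $(R_1,\dots,R_N)$ determines $k$ and $I_1,\dots,I_r$. Dropping the requirement that these sets have equal sizes can only increase the sum, so
\[
\sum_\tau\ \prod_{i=1}^N(qz)^{d_i}\prod_{t=1}^kq^{ra_t}
\le\Bigg(\sum_{R\subseteq[r]}w(R)\Bigg)^N
=\left(\frac{(1+s)^r-1+qz}{1-qz}\right)^N .
\]
Substituting this into \eqref{eq:sum} proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm:twins} and \ref{thm:tuplets}}\label{sec:extremal}

\subsection{Choice of parameters}

\begin{prop}\label{prop:tail}
Suppose that either
\begin{enumerate}
\item[(i)] $r=2$ and $p=1/25$, or
\item[(ii)] $r\ge2$ and $p=r^{-1}(4r)^{-r}$.
\end{enumerate}
Then for every $N\ge1$, the random layered model satisfies
\[
\P\big(\Delta_r(L)\le N/16\big)\le 0.9^{N/16}.
\]
\end{prop}

\begin{proof}
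Take $z=1/12$. We first check that $g_r(p,z)<0.85$ in both cases.

In case (i) we have $q=24/25$ and $\sqrt{1-q^2}=7/25$. Thus $s=24/7$ and $qz=2/25$, and \eqref{eq:g} gives
\[
g_2(p,z)=\frac1{24}\left(\frac{912}{49}+\frac2{25}\right)\frac{25}{23}=\frac{11449}{13524}<0.85 .
\]

In case (ii) we use $1-q^r=p(1+q+\dots+q^{r-1})\ge rpq^r$. It gives $s^r\le1/(rp)=(4r)^r$, that is, $s\le4r$. Hence
\[
p(1+s)^r\le\frac1r\left(1+\frac1{4r}\right)^r\le\frac{e^{1/4}}2<0.65 .
\]
Moreover $q\ge127/128$ and $qz\le1/12$. Therefore
\[
g_r(p,z)\le\frac{p(1+s)^r}{q(1-qz)}\le0.65\cdot\frac{128}{127}\cdot\frac{12}{11}<0.85 .
\]

In either case, Markov's inequality and Theorem \ref{thm:moment} yield
\[
\P\big(\Delta_r(L)\le N/16\big)=\P\big(z^{\Delta_r(L)}\ge z^{N/16}\big)\le12^{N/16}\cdot0.85^N=\big(12\cdot0.85^{16}\big)^{N/16}.
\]
Finally, $0.85^8<0.273$, so $12\cdot0.85^{16}<12\cdot0.273^2<0.9$.
\end{proof}

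\subsection{The extremal bounds}

\begin{proof}[\textbf{Proof of the upper bounds in Theorems \ref{thm:twins} and \ref{thm:tuplets}}]
Let $r$ and $p$ be as in Proposition \ref{prop:tail}. Given $n$, consider the random layered model with $N=\lceil pn+n^{2/3}\rceil$ layers. The length $|\pi(L)|=L_1+\dots+L_N$ has mean $N/p=n+n^{2/3}/p+O(1)$ and variance $Nq/p^2=O(n)$. By Chebyshev's inequality and Proposition \ref{prop:tail}, with high probability
\[
n\le|\pi(L)|\le n+\frac{2n^{2/3}}p\qquad\text{and}\qquad\Delta_r(L)>\frac N{16}\ge\frac{pn}{16}.
\]
For large $n$, fix a value $\ell$ of $L$ with these properties. Let $\sigma$ be the permutation of $[n]$ whose entries are in the same relative order as the first $n$ entries of $\pi(\ell)$. Weak tuplets in $\sigma$ give weak tuplets of the same length in $\pi(\ell)$. Hence
\[
\wt_r(n)\le\wt_r(\sigma)\le\wt_r(\pi(\ell))=\frac{|\pi(\ell)|-\Delta_r(\ell)}r\le\left(1-\frac p{16}\right)\frac nr+O(n^{2/3}).
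\]
In case (i) the coefficient of $n$ is $\frac12\big(1-\frac1{400}\big)=\frac{399}{800}$, which is the bound in Theorem \ref{thm:twins}. Case (ii) gives the bound in Theorem \ref{thm:tuplets}.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bounds in Theorems \ref{thm:twins} and \ref{thm:tuplets}}]
Let $\pi$ be a permutation of $[n]$. We show that $\wt_r(\pi)\ge\lfloor n/b_r\rfloor$. This is trivial if $n<b_r$, so assume $n\ge b_r$. Since $b_r\ge r$, the first $b_r$ entries contain separated $r$-tuplets of length one. By Lemma \ref{lem:extend} and induction, the first $mb_r$ entries contain separated $r$-tuplets of length $m$ whenever $mb_r\le n$. These are weak $r$-tuplets. The two lower bounds follow, because $b_2=4$ and $b_r\le5r-4$ for all $r\ge2$.
\end{proof}

\begin{remark}
The permutations $\sigma$ used for the upper bounds are themselves of the form $\pi(\ell')$, so they avoid both of the patterns $132$ and $213$. The conjecture therefore fails even within this class, which has only $2^{n-1}$ members of length $n$.
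\end{remark}

\section{Proofs of combinatorial lemmas}\label{sec:comb}

\subsection{Proof of Lemma \ref{lem:template}}

Let $A$ be a subsequence of $\pi(\ell)$. Suppose that it meets exactly $k$ layers, and that from left to right it has $a_1,\dots,a_k\ge1$ entries in them. Call $(a_1,\dots,a_k)$ the \emph{profile} of $A$. Two consecutive entries of $A$ form an ascent if they lie in the same layer, and a descent otherwise. So a nonempty subsequence with this profile has shape
\[
\up^{a_1-1}\,\dn\,\up^{a_2-1}\,\dn\cdots\dn\,\up^{a_k-1}.
\]
This word determines $k$ and $a_1,\dots,a_k$. Consequently, subsequences of the same length and the same shape have the same profile. This also holds for empty subsequences, whose profile is empty.

Now let $A_1,\dots,A_r$ be weak $r$-tuplets of length $\wt_r(\pi(\ell))$, and let $(a_1,\dots,a_k)$ be their common profile. Let $I_j$ be the set of layers met by $A_j$, so that $|I_j|=k$. Let $d_i$ be the number of entries of the $i$th layer that belong to none of $A_1,\dots,A_r$. If $i$ lies in none of the sets $I_j$, then $d_i=\ell_i\ge1$. Hence these data form a template $\tau$.

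If $i\in I_j$, then layer $i$ is the $t$th layer met by $A_j$, where $t=|I_j\cap[i]|$, so $A_j$ has $a_t$ entries in it. Since the subsequences are disjoint, the right-hand side of \eqref{eq:layers} counts each entry of that layer exactly once. Thus $\ell(\tau)=\ell$. Finally, $d(\tau)$ is the total number of unused entries, which is $\Delta_r(\ell)$. \qed

\subsection{Proof of Lemma \ref{lem:extend}}

Fix separated $r$-tuplets of length $m$ among the first $i$ entries, and put
\[
\alpha:=\min G_m,\qquad\beta:=\max G_m .
\]
Call the entries in positions $i+1,\dots,i+b_r$ \emph{new}. A new entry is \emph{low} if it is less than $\alpha$, \emph{high} if it is greater than $\beta$, and \emph{middle} otherwise.

We will use the following observation. If the last entries of some of the tuplets are replaced by distinct middle entries, the result is again a family of separated tuplets of length $m$. Indeed, new entries lie to the right of all entries used so far, so we still have disjoint subsequences. The modified set of last entries is contained in $[\alpha,\beta]$. If $m\ge2$, the set $G_{m-1}$ lies entirely below or entirely above this interval, so separation is preserved.

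If there are $r$ low entries, or $r$ high entries, we append one of them to each tuplet and are done. So we assume from now on that at most $r-1$ entries are low and at most $r-1$ are high.

\medskip
\noindent\textbf{Case 1: $r=2$.} There are four new entries, and at least two of them are middle. Let $x$ be the leftmost middle entry. Among the other three new entries, two lie on the same side of $x$ in value. Call them $u$ and $v$. By the symmetry that reverses the order of all values, we may assume that $u,v<x$.

Neither $u$ nor $v$ is high, and they are not both low. Hence one of them, say $u$, is middle. By the choice of $x$, the entry $u$ lies to the right of $x$. In the twin that ends with $\alpha$, replace $\alpha$ by $x$ and then append $u$. To the twin that ends with $\beta$, append $v$. The results are disjoint subsequences of length $m+1$. Their $m$th entries are $x$ and $\beta$, and their last entries are $u$ and $v$. Since $\max\{u,v\}<x<\beta$, the observation shows that they are separated.

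\medskip
\noindent\textbf{Case 2: $r\ge3$.} Split the $5r-4$ new entries into the first $3r-3$ and the last $2r-1$. The first group contains at least $(3r-3)-2(r-1)=r-1$ middle entries. Let $M$ be a set of $r-1$ of them. The set $S:=G_m\cup M$ has $2r-1$ elements; let $x$ be its median.

Among the $2r-1$ entries of the second group, some $r$ lie on the same side of $x$ in value. By the same symmetry as before, we may assume that they are less than $x$. Let $T$ be the set of these $r$ entries, and let $S^+:=\{y\in S:y\ge x\}$.

We have $|S^+|=r=|G_m|$, so $|G_m\setminus S^+|=|M\cap S^+|$. We may therefore replace the last entries that lie in $G_m\setminus S^+$ by the elements of $M\cap S^+$. By the observation, this gives separated tuplets of length $m$ whose set of last entries is $S^+$. Every entry of $T$ lies to the right of every entry of $S^+$, and $\max T<x=\min S^+$. Appending one entry of $T$ to each tuplet gives separated tuplets of length $m+1$. \qed

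\section{Open questions and final remarks}\label{sec:open}

\noindent\textbf{The extremal constant.} Does $\wt(n)/n$ converge, and if so, what is its limit? We do not expect either constant in Theorem \ref{thm:twins} to be sharp. The lower bound uses only separated twins whose corresponding entries are close in position. The upper bound counts all templates, although many of them describe twins that could be enlarged.

\medskip
\noindent\textbf{Uniformly random permutations.} Our counterexamples have few descents and are far from typical. They leave open whether a uniformly random permutation of $[n]$ has weak twins of length $n/2-o(n)$ with high probability. By Theorem \ref{thm:twins}, a proof of that statement would have to use the randomness.

\medskip
\noindent\textbf{Many subsequences.} Let $f_r:=\liminf_{n\to\infty}r\,\wt_r(n)/n$ be the proportion of entries that weak $r$-tuplets are guaranteed to cover. Theorem \ref{thm:tuplets} shows that $1/5<f_r<1$ for every $r\ge2$. Does $f_r$ tend to $1$ as $r\to\infty$?

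\begin{thebibliography}{9}

\bibitem{APP}
M.~Axenovich, Y.~Person, and S.~Puzynina, \emph{A regularity lemma and twins in words}, J. Combin. Theory Ser. A \textbf{120} (2013), 733--743.

\bibitem{BR}
B.~Bukh and O.~Rudenko, \emph{Order-isomorphic twins in permutations}, SIAM J. Discrete Math. \textbf{34} (2020), 1620--1622.

\bibitem{BZ}
B.~Bukh and L.~Zhou, \emph{Twins in words and long common subsequences in permutations}, Israel J. Math. \textbf{213} (2016), 183--209.

\bibitem{DGR-weak}
A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski, \emph{On weak twins and up-and-down sub-permutations}, Integers \textbf{21A} (2021).

\bibitem{DGR-var}
A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski, \emph{Variations on twins in permutations}, Electron. J. Combin. \textbf{28} (2021), no.~3.

\bibitem{Gawron}
M.~Gawron, \emph{Izomorficzne podstruktury w s{\l}owach i permutacjach}, Master's thesis, Jagiellonian University, 2014.

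\end{thebibliography}

\end{document}
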